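\documentclass[a4paper]{amsart}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The derivative of the maximal function]{The $L^p$-norms of the derivative of the uncentered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the inequality $\|(Mf)'\|_p\leq C\|f'\|_p$ for the uncentered Hardy-Littlewood maximal operator on the line and on every interval, for all $1<p<\infty$. This fills the gap between the results of Aldaz and P\'erez L\'azaro for $p=1$ and of Aldaz, Colzani, and P\'erez L\'azaro for $p=\infty$. We also obtain a sharp rearrangement estimate for $(Mf)'$, and the best constant in the inequality of Carneiro and Madrid for the fractional maximal operator.
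\end{abstract}

\maketitle

\section{Introduction and main results}

The uncentered Hardy-Littlewood maximal operator on a closed interval $J\subseteq\RR$, bounded or not, is given by
\begin{equation*}
Mf(x)=\sup_{x\in I\subseteq J}\frac{1}{|I|}\int_I|f(t)|\,dt,
\end{equation*}
where $I$ runs over compact intervals of positive length. Besides controlling the size of averages, this operator preserves first order regularity. Kinnunen~\cite{Ki} discovered that maximal operators act boundedly on the Sobolev spaces $W^{1,p}$ for $p>1$ (see also~\cite{HO}). On the line his argument gives $|(Mf)'|\leq M(f')$, and hence
\begin{equation}\label{ineq:kinnunen}
\|(Mf)'\|_p\leq C\|f'\|_p,
\end{equation}
with $C$ equal to the norm of $M$ on $L^p(\RR)$. By a theorem of Grafakos and Montgomery-Smith~\cite{GM}, this norm is the positive root of $(p-1)x^p-px^{p-1}=1$. It exceeds one, and it tends to infinity as $p\to1$.

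The best constant in~\eqref{ineq:kinnunen} is known at both ends of the scale, and it behaves quite differently. For $p=1$, Tanaka~\cite{Ta} proved the inequality with $C=2$, and Aldaz and P\'erez L\'azaro~\cite{AP} obtained the optimal value $C=1$. For $p=\infty$, Aldaz, Colzani, and P\'erez L\'azaro~\cite{ACP} showed that the optimal value is $\sqrt2-1$ if $J=\RR$, and $1/2$ otherwise. These results suggest that $M$ strictly decreases the $L^p$-norm of the derivative for every $p>1$. However, the map $f\mapsto(Mf)'$ is not sublinear, so the usual interpolation theorems do not apply. To the best of our knowledge, the best constant has not been found for any $1<p<\infty$. For the maximal operators associated with the heat and Poisson kernels on the line, the analogue of~\eqref{ineq:kinnunen} with $C=1$ is due to Carneiro and Svaiter~\cite{CS}.

Our main goal is to determine the best constant for all $p$ and $J$. For $1<p<\infty$, let $c_p$ be the unique positive solution of
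\begin{equation}\label{eq:cp}
(p-1)c^{(2p-1)/(p-1)}+(2p-1)c=p.
\end{equation}

\begin{theorem}\label{thm:main}
If $1<p<\infty$ and $f\in W^{1,p}(J)$, then $Mf$ is locally absolutely continuous and
\begin{equation}\label{ineq:main}
\|(Mf)'\|_{L^p(J)}\leq C_{p,J}\|f'\|_{L^p(J)},
\qquad
C_{p,J}=\begin{cases}
c_p&\text{if } J=\RR,\\[2pt]
\dfrac{p}{2p-1}&\text{if } J\neq\RR.
\end{cases}
\end{equation}
For no $p$ and $J$ can the constant be lowered.
\end{theorem}

\begin{remark}
As $p$ runs from $1$ to $\infty$, the number $c_p$ decreases from $1$ to $\sqrt2-1$ (see Lemma~\ref{lem:kappa}). For $p=2$ we have
\begin{equation*}
c_2=\sqrt[3]{\sqrt2+1}-\sqrt[3]{\sqrt2-1}\approx0.596,
\end{equation*}
whereas the pointwise bound $|(Mf)'|\leq M(f')$ gives $1+\sqrt2\approx2.414$.
\end{remark}

On intervals other than the line one can say much more. We write $g^*$ for the nonincreasing rearrangement of $|g|$.

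\begin{theorem}\label{thm:rearr}
If $1<p<\infty$ and $f\in W^{1,p}(J)$, then
\begin{equation}\label{ineq:rearr}
\int_0^t\big((Mf)'\big)^*(u)\,du\leq\int_0^t\Big(1-\frac ut\Big)(f')^*(u)\,du,\quad 0<t<|J|.
\end{equation}
If $J$ has a finite left endpoint and $f$ is nonnegative, nonincreasing, and convex, then equality holds for all such $t$.
\end{theorem}

By the Hardy-Littlewood-P\'olya principle (see~\cite[Chapter~2]{BS}), estimate~\eqref{ineq:rearr} passes to all rearrangement invariant norms of the derivative. On a half-line, its limiting cases $t\to\infty$ and $t\to0$ give the two endpoint constants $1$ and $1/2$.

For $0<\beta<1$, the fractional maximal operator on the line is
\begin{equation*}
M_\beta f(x)=\sup_{x\in I}\frac1{|I|^{1-\beta}}\int_I|f(t)|\,dt.
\end{equation*}
Carneiro and Madrid~\cite{CM} proved that $\|(M_\beta f)'\|_q\leq8^{1/q}\Var f$, where $q=1/(1-\beta)$ and $\Var f$ is the total variation of $f$. Our tools give the sharp form of this inequality too.

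\begin{theorem}\label{thm:frac}
Let $0<\beta<1$ and $q=1/(1-\beta)$. If $\Var f<\infty$ and $M_\beta f\not\equiv\infty$, then $M_\beta f$ is locally absolutely continuous and
\begin{equation}\label{ineq:frac}
\|(M_\beta f)'\|_q\leq\frac1{2q}\Big(\frac2q\Big)^{1/q}\Var f.
\end{equation}
Equality holds for the indicator function of a bounded interval.
\end{theorem}

\begin{remark}
We do not treat the centered operator (for which see~\cite{Ku}), higher dimensions, or the action of $M_\beta$ on $W^{1,p}$ with $p>1$.
\end{remark}

The method comes from Strzelecki's computation of the norms of the Beurling-Ahlfors transform on radial functions~\cite{S1} (see also~\cite{S2}), which in turn goes back to Burkholder's proof of Doob's inequality~\cite{Bu}. In~\cite{S1}, an estimate for a Hardy operator is reduced to a pointwise inequality. The majorant in that inequality is affine in the value of the function, and an integration by parts shows that its integral is nonpositive. We carry this scheme over to a nonlinear operator, for which both ends of the averaging interval move.

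Section~\ref{sec:back} explains the link with the Hardy operator, bounds the best constant from below, and constructs the special function. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the other two theorems in Section~\ref{sec:further}.

\section{Backstage: the Hardy operator}\label{sec:back}

\subsection{Motivation}\label{sec:motiv}

This subsection is informal, apart from identity~\eqref{eq:hardy}. Following~\cite{S1}, put
\begin{equation*}
H_mg(x)=\frac1{x^{1+m/2}}\int_0^xg(t)t^{m/2}\,dt.
\end{equation*}
If $0$ is the left endpoint of $J$ and $f\in W^{1,p}(J)$ is nonnegative and nonincreasing, then
\begin{equation}\label{eq:hardy}
Mf=H_0f,\qquad(Mf)'=H_2(f').
\end{equation}
The functions $h=-f'$ and $y=-(Mf)'$ then satisfy
\begin{equation*}
(xy^p)'=py^{p-1}h-(2p-1)y^p.
\end{equation*}
The right-hand side is affine in $h$ and has a nonnegative integral. This is the case $m=2$ of the integration by parts lemma in~\cite{S1}.

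Now let $f$ be a general nonnegative function. At a point $x$ where $Mf$ decreases, the best interval has the form $[a(x),x]$. Let $r=x-a(x)$ be its length, and let $s=-a'$ be the speed of its left endpoint. Then $y=(Mf-f)/r$, and the preceding identity becomes
\begin{equation}\label{eq:formal}
(ry^p)'=py^{p-1}h-(2p-1)y^p-(p-1)y^ps.
\end{equation}
The right-hand side is affine in the pair $(h,s)$. Since $s\geq0$, the motion of the left endpoint works in our favor.

On the whole line the left endpoint is forced to move. Indeed, $f(a(x))=Mf(x)$, and so $f'(a)=y/s$. While $x$ advances by $dx$, the left endpoint therefore sweeps out the amount $y^ps^{1-p}\,dx$ of $\int|f'|^p$. A slow endpoint is expensive, and a fast one is penalized in~\eqref{eq:formal}. The constant $c_p$ reflects the balance between these two effects.

\subsection{A lower bound for the best constant}

For $\gamma>0$, let
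\begin{equation*}
\kappa(\gamma)=\min_{0\leq t\leq1}\frac1{1+t}\int_{-t}^1|x|^\gamma\,dx
=\min_{0\leq t\leq1}\frac{1+t^{1+\gamma}}{(1+\gamma)(1+t)}.
\end{equation*}
Averages of this kind, and the power functions used below, appear in~\cite{ACP} in the study of H\"older seminorms.

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is continuous and strictly decreasing, with $\kappa(0^+)=1$ and $\kappa(1)=\sqrt2-1$. Moreover, $c_p=\kappa((p-1)/p)$.
\end{lemma}

\begin{proof}
Continuity and monotonicity are clear from the definition. The derivative in $t$ of the minimized expression has the sign of $\gamma t^{1+\gamma}+(1+\gamma)t^\gamma-1$, which increases from $-1$ to $2\gamma$. At its zero, the minimized expression equals $t^\gamma$. Hence $\kappa(\gamma)$ is the unique positive root of
\begin{equation*}
\gamma c^{1+1/\gamma}+(1+\gamma)c=1.
\end{equation*}
This gives $1/(1+2\gamma)\leq\kappa(\gamma)\leq1$ and $\kappa(1)=\sqrt2-1$. For $\gamma=(p-1)/p$, the equation is~\eqref{eq:cp}.
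\end{proof}

\begin{proof}[Sharpness of~\eqref{ineq:main}]
Fix $\gamma>(p-1)/p$ and let $f(x)=(1-|x|^\gamma)_+$. This function belongs to $W^{1,p}(\RR)$, and $f'=0$ outside $[-1,1]$.

Suppose that $J=\RR$, and let $0<x<1$. We have $f\geq f(x)$ on $[-x,x]$ and $f\leq f(x)$ elsewhere, and $f$ decreases on $[0,x]$. Hence, in computing $Mf(x)$, it suffices to consider the intervals $[-tx,x]$ with $0\leq t\leq1$. By symmetry, $Mf(x)=1-\kappa(\gamma)|x|^\gamma$ for $0<|x|<1$. Thus $\|(Mf)'\|_p\geq\kappa(\gamma)\|f'\|_p$, and $\kappa(\gamma)\to c_p$ as $\gamma$ decreases to $(p-1)/p$.

If $J\neq\RR$, an affine change of variable lets us assume that $0$ is the left endpoint of $J$ and that $[0,1]\subseteq J$. By~\eqref{eq:hardy}, $Mf(x)=1-x^\gamma/(1+\gamma)$ on $(0,1)$. It remains to note that $1/(1+\gamma)\to p/(2p-1)$.
\end{proof}

\subsection{The special function}

In the first example above, the quantities $y/h$ and $s$ are constant on $(0,1)$. This suggests looking for a multiple of the right-hand side of~\eqref{eq:formal} that is tangent, along a ray, to the function we want to estimate. Let $\theta\geq0$ be the value of $s$ on this ray, and put
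\begin{equation*}
k=\frac p{2p-1+(p-1)\theta},\qquad
A_\theta=\frac{k^p}{1+k\theta},\qquad
B_\theta=\frac{k\theta^p}{1+k\theta}.
\end{equation*}
For $h\in\RR$ and $y,s>0$, define
\begin{align*}
V(h,y,s)&=y^p-A_\theta h_+^p-B_\theta\,y^ps^{1-p},\\
U(h,y,s)&=-\frac k{1+k\theta}\big(py^{p-1}h-(2p-1)y^p-(p-1)y^ps\big).
\end{align*}
If $\theta=0$, we omit the last term of $V$ and allow $s=0$.

\begin{proposition}\label{prop:majorant}
For every $\theta\geq0$ we have $V\leq U$. Moreover,
\begin{equation*}
A_\theta+B_\theta=\begin{cases}
\big(p/(2p-1)\big)^p&\text{if }\theta=0,\\
c_p^p&\text{if }\theta=c_p^{p/(p-1)}.
\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
Both functions are homogeneous of degree $p$ in $(h,y)$, so we may take $y=1$. Convexity gives the tangent line inequalities
\begin{equation*}
(kh_+)^p\geq pkh-(p-1),\qquad\theta^ps^{1-p}\geq p\theta-(p-1)s.
\end{equation*}
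(For $\theta=0$ the second one reads $0\geq-(p-1)s$.) Therefore
\begin{equation*}
(1+k\theta)V(h,1,s)\leq p-(p-1)k\theta-pkh+(p-1)ks.
\end{equation*}
Since $p-(p-1)k\theta=(2p-1)k$, the right-hand side equals $(1+k\theta)U(h,1,s)$.

The formula for $\theta=0$ is immediate. If $\theta=c_p^{p/(p-1)}$, then~\eqref{eq:cp} says that $k=c_p$. Also $\theta^p=c_p^p\theta$, and so $A_\theta+B_\theta=c_p^p(1+k\theta)/(1+k\theta)=c_p^p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation, preliminary results}\label{sec:prelim}

We describe the best intervals for $M=M_0$ and for $M_\beta$ at the same time. Let $0\leq\beta<1$ and $\sigma=1-\beta$, and assume that $J=\RR$ if $\beta>0$. Let $f\in C^1_c(\RR)$ be nonnegative and not identically zero on $J$. Put $L=\|f'\|_\infty$ and $F=M_\beta f$. For $a\leq b$ in $J$, let
\begin{equation*}
\mu(a,b)=\int_0^1f\big(a+t(b-a)\big)\,dt,\qquad W(a,b)=(b-a)^\beta\mu(a,b),
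\end{equation*}
with the convention $0^0=1$. These functions are continuous, and $\mu$ is $L$-Lipschitz in each variable. For $a<b$,
\begin{equation}\label{eq:partial}
\partial_bW=\frac{f(b)-\sigma\mu(a,b)}{(b-a)^\sigma},\qquad
\partial_aW=\frac{\sigma\mu(a,b)-f(a)}{(b-a)^\sigma}.
\end{equation}

We call $[a,b]\subseteq J$ \emph{optimal for $x$} if $a\leq x\leq b$ and $W(a,b)=F(x)$. The function $F$ is locally bounded away from zero, and $W(a,b)\leq\|f\|_1(b-a)^{-\sigma}$. Hence optimal intervals exist, and their lengths are bounded when $x$ ranges over a bounded set. They can reduce to a point only if $\beta=0$. Enlarging an interval optimal for $x$ until it contains $x'$, we get
\begin{equation*}
F(x')\geq F(x)-L(b-a)^\beta|x'-x|.
\end{equation*}
Thus $F$ is locally Lipschitz.

Let $E$ be the set of interior points $x$ of $J$ such that \emph{every} interval $[a,b]$ optimal for $x$ satisfies
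\begin{equation}\label{eq:E}
a<b=x\qquad\text{and}\qquad f(x)<\sigma\mu(a,x).
\end{equation}
For each $x\in E$ choose one optimal interval $I_x=[a(x),x]$, and put
\begin{equation*}
r(x)=x-a(x),\qquad
\lambda(x)=\sigma\mu(a(x),x)=\sigma F(x)r(x)^{-\beta},\qquad
y(x)=\frac{\lambda(x)-f(x)}{r(x)^\sigma}>0.
\end{equation*}
If $J=\RR$, then $\partial_aW(a(x),x)=0$, that is,
\begin{equation}\label{eq:free}
f(a(x))=\lambda(x),\quad x\in E.
\end{equation}
Formulas expressing the derivative of a maximal function through an optimal interval, such as the next one, are well known (cf.~\cite{AP,Lu,Ta}).

\begin{lemma}\label{lem:E}
The set $E$ is open. If $F$ is differentiable at an interior point $x$ of $J$, then $F'(x)<0$ if and only if $x\in E$, and in this case $F'(x)=-y(x)$.
\end{lemma}

\begin{proof}
Let $x_n\to x\in E$, and let $[a_n,b_n]$ be optimal for $x_n$. Along a subsequence these intervals converge to an interval optimal for $x$, which satisfies~\eqref{eq:E}. For large $n$ in the subsequence we thus have $a_n<x_n$ and $f(b_n)<\sigma\mu(a_n,b_n)$. By~\eqref{eq:partial}, $\partial_bW(a_n,b_n)<0$, so optimality forces $b_n=x_n$. Hence $[a_n,b_n]$ satisfies~\eqref{eq:E} at $x_n$. This shows that $E$ is open.

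Suppose that $F'(x)$ exists and that $[a,x]$, with $a<x$, is optimal for $x$. The function $F-W(a,\cdot)$ is nonnegative near $x$ and vanishes at $x$. Therefore
\begin{equation}\label{eq:envelope}
F'(x)=\partial_bW(a,x).
\end{equation}
For $x\in E$ this gives $F'(x)=-y(x)<0$.

Conversely, let $F'(x)<0$ and let $[a,b]$ be optimal for $x$. Since $F\geq F(x)$ on $[a,b]$, we have $b=x$. Suppose that $a=x$ too. Then $\beta=0$ and $F(x)=f(x)$. As $F\geq f$, we get $f'(x)=F'(x)<0$. But then the averages of $f$ over short intervals ending at $x$ exceed $F(x)$, which is impossible. So $a<x$, and~\eqref{eq:E} follows from~\eqref{eq:envelope} and~\eqref{eq:partial}.
\end{proof}

The next lemma says that any two of the intervals $I_x$ are nested or disjoint. For $\beta=0$ this is a form of F.~Riesz's rising sun lemma.

\begin{lemma}\label{lem:nested}
Let $x_1<x_2$ be points of $E$. If $I_{x_1}$ and $I_{x_2}$ intersect, then
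\begin{equation*}
a(x_2)\leq a(x_1)\qquad\text{and}\qquad\lambda(x_2)<\lambda(x_1).
\end{equation*}
They always intersect if $x_1$ and $x_2$ lie in the same component of $E$.
\end{lemma}

\begin{proof}
Write $a_i=a(x_i)$ and $F_i=F(x_i)$, and assume that $a_2\leq x_1$. Since $x_1\in I_{x_2}$, we have $F_2\leq F_1$. Equality would make $I_{x_2}$ optimal for $x_1$, contrary to~\eqref{eq:E}. Hence $F_2<F_1$.

Suppose that $d=a_2-a_1>0$. Comparing $I_{x_1}$ with $[a_2,x_1]$, and $I_{x_2}$ with $[a_1,x_2]$, we obtain
\begin{equation*}
F_1\big((x_1-a_2+d)^\sigma-(x_1-a_2)^\sigma\big)\leq\int_{a_1}^{a_2}f
\leq F_2\big((x_2-a_2+d)^\sigma-(x_2-a_2)^\sigma\big).
\end{equation*}
By concavity of $t\mapsto t^\sigma$, the first bracket is at least as large as the second, which is positive. This contradicts $F_2<F_1$. Thus $a_2\leq a_1$. In particular $r(x_2)>r(x_1)$, and $\lambda(x_2)<\lambda(x_1)$ follows from $\lambda=\sigma Fr^{-\beta}$.

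Finally, suppose that $[x_1,x_2]\subseteq E$ and $a_2>x_1$. Then $a_2\in E$. The first part, applied to the points $a_2<x_2$, gives $a_2\leq a(a_2)<a_2$, which is absurd.
\end{proof}

Consequently, on each component of $E$ the function $a$ is nonincreasing, $r$ is increasing, and $\lambda$ and $F$ are strictly decreasing. All of them are differentiable almost everywhere. We put
\begin{equation*}
s=-a'\geq0,\qquad h=-f',
\end{equation*}
so that $r'=1+s$ almost everywhere in $E$.

We also recall the change of variables inequality for a strictly monotone function $\varphi$ on an open interval $G$. For every Borel function $\psi\geq0$,
\begin{equation}\label{ineq:change}
\int_G\psi(\varphi(x))|\varphi'(x)|\,dx\leq\int_{\varphi(G)}\psi(t)\,dt.
\end{equation}
Indeed, the right-hand side is the integral of $\psi\circ\varphi$ against the nonatomic part of the Stieltjes measure $|d\varphi|$, and this part dominates $|\varphi'|\,dx$.

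\subsection{Key tools}

In this subsection $\beta=0$, so that $\lambda=F$ and $y=(F-f)/r$ on $E$. The first result makes~\eqref{eq:formal} rigorous, and allows a general convex function in place of the $p$-th power.

\begin{lemma}\label{lem:parts}
Let $\Psi\in C^1([0,\infty))$ be nonnegative and convex, with $\Psi(0)=0$. Then
\begin{equation}\label{ineq:parts}
\int_E\Big(y\Psi'(y)+\big(y\Psi'(y)-\Psi(y)\big)(1+s)\Big)\,dx\leq\int_E\Psi'(y)h\,dx.
\end{equation}
Both terms on the left are nonnegative, and the integral on the right converges absolutely.
\end{lemma}

\begin{proof}
Convexity gives $0\leq\Psi(t)\leq t\Psi'(t)$. Since $F(x)$ is the mean of $f$ over $I_x$, we have $y\leq L$. As $h\in L^1(\RR)$, the last sentence of the lemma follows.

Let $(\alpha,\omega)$ be a component of $E$. The point $\alpha$ is finite, because $E$ lies to the right of $\min\operatorname{supp}f$. We claim that $F(\alpha)=f(\alpha)$. We have $F<F(\alpha)$ on $(\alpha,\omega)$, so every interval optimal for $\alpha$ ends at $\alpha$. If one of them reduces to a point, the claim holds. Otherwise $\alpha$ is an interior point of $J$ that does not belong to $E$. Then some optimal interval $[a,\alpha]$ satisfies $f(\alpha)\geq\mu(a,\alpha)=F(\alpha)$, and the claim holds again, as $F\geq f$.

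Consider on $(\alpha,\omega)$ the function
\begin{equation*}
Q=r\Psi(y)=r\Psi\Big(\frac{F-f}r\Big).
\end{equation*}
We have $0\leq Q\leq\Psi'(L)(F-f)$, and hence $Q(\alpha^+)=0$. The function $(u,\rho)\mapsto\rho\Psi(u/\rho)$ is of class $C^1$ for $u,\rho>0$, and it is nonincreasing in $\rho$. Moreover, $F-f$ is locally Lipschitz and $r$ is increasing. Hence for every $[x_1,x_2]\subset(\alpha,\omega)$ there is a constant $C$ such that $Cx-Q(x)$ is nondecreasing on $[x_1,x_2]$. By Lebesgue's theorem on monotone functions,
\begin{equation*}
-Q(x_1)\leq Q(x_2)-Q(x_1)\leq\int_{x_1}^{x_2}Q'\,dx.
\end{equation*}
Almost everywhere we have $(F-f)'=h-y$ and $r'=1+s$, so that
\begin{equation*}
Q'=\Psi'(y)(h-y)-\big(y\Psi'(y)-\Psi(y)\big)(1+s).
\end{equation*}
Letting $x_1\to\alpha$ and $x_2\to\omega$, we obtain~\eqref{ineq:parts} with $(\alpha,\omega)$ in place of $E$. We finish by summing over the components.
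\end{proof}

The second result accounts for the part of $\int|f'|^p$ swept out by the left endpoints. The point is that no part is used twice, even by different components of $E$.

\begin{lemma}\label{lem:left}
If $J=\RR$ and $1<p<\infty$, then $s>0$ almost everywhere in $E$, and
\begin{equation*}
\int_Ey^ps^{1-p}\,dx\leq\int_\RR(f')_+^p\,dx.
\end{equation*}
\end{lemma}

\begin{proof}
The function $a$ is injective on $E$. Indeed, if $a(x_1)=a(x_2)$, then $I_{x_1}$ and $I_{x_2}$ intersect, while $\lambda(x_1)=\lambda(x_2)$ by~\eqref{eq:free}. By Lemma~\ref{lem:nested}, $x_1=x_2$.

Differentiating the identity $f(a(x))=F(x)$, we get $f'(a)s=y>0$ almost everywhere in $E$. Hence $s>0$, $f'(a)>0$, and
\begin{equation*}
y^ps^{1-p}=\big(f'(a)\big)_+^p\,|a'|.
\end{equation*}
Now apply~\eqref{ineq:change} with $\varphi=a$ on each component of $E$. The images of the components are pairwise disjoint, so the assertion follows by summation.
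\end{proof}

\subsection{Proof of the main result}\label{sec:final}

We shall remove the smoothness assumption by means of the following standard fact.

\begin{lemma}\label{lem:limit}
Let $1<q<\infty$, and let $F_n$ be locally absolutely continuous functions on $J$ with $\sup_n\|F_n'\|_q<\infty$. Suppose that $F_n\to F$ pointwise, where $F$ is finite at some point $x_0$. Then $F$ is locally absolutely continuous and $F_n'\to F'$ weakly in $L^q(J)$. In particular, $\|F'\|_q\leq\liminf\|F_n'\|_q$.
\end{lemma}

\begin{proof}
Let $g$ be the weak limit of a subsequence of $(F_n')$. Passing to the limit in $F_n(x)=F_n(x_0)+\int_{x_0}^xF_n'$, we get $F(x)=F(x_0)+\int_{x_0}^xg$. So $g=F'$ for every such subsequence.
\end{proof}

\begin{proof}[Proof of inequality~\eqref{ineq:main}]
First let $f$ be as in Section~\ref{sec:prelim}, with $\beta=0$. Take $\theta=c_p^{p/(p-1)}$ if $J=\RR$, and $\theta=0$ otherwise. Lemma~\ref{lem:parts} with $\Psi(t)=t^p$ gives
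\begin{equation*}
\int_E\big((2p-1)y^p+(p-1)y^ps\big)\,dx\leq p\int_Ey^{p-1}h\,dx<\infty.
\end{equation*}
By Proposition~\ref{prop:majorant}, therefore,
\begin{equation*}
\int_EV(h,y,s)\,dx\leq\int_EU(h,y,s)\,dx\leq0.
\end{equation*}
We now use Lemma~\ref{lem:E} and, if $J=\RR$, Lemma~\ref{lem:left}. (If $J\neq\RR$, then $B_\theta=0$.) They give
\begin{equation*}
\int_J(F')_-^p=\int_Ey^p\leq A_\theta\int_J(f')_-^p+B_\theta\int_J(f')_+^p.
\end{equation*}
The same estimate for the function $x\mapsto f(-x)$ on $-J$ reads
\begin{equation*}
\int_J(F')_+^p\leq A_\theta\int_J(f')_+^p+B_\theta\int_J(f')_-^p.
\end{equation*}
Adding the two inequalities and recalling that $A_\theta+B_\theta=C_{p,J}^p$, we arrive at~\eqref{ineq:main}.

Now let $f\in W^{1,p}(J)$ be arbitrary, real or complex. Since $Mf=M|f|$ and $\big||f|'\big|\leq|f'|$, we may assume that $f\geq0$. There are nonnegative $f_n\in C_c^1(\RR)$ that converge to $f$ in $W^{1,p}(J)$, and hence uniformly on $J$. Then $Mf_n\to Mf$ uniformly, and Lemma~\ref{lem:limit} completes the proof.
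\end{proof}

\section{Proofs of Theorems~\ref{thm:rearr} and~\ref{thm:frac}}\label{sec:further}

\subsection{The rearrangement inequality}

For a function $g$ on $J$, let
\begin{equation*}
K_g(t)=\int_0^tg^*(u)\,du=\sup_{|S|\leq t}\int_S|g|.
\end{equation*}
This is a concave function of $t$. By Fubini's theorem, inequality~\eqref{ineq:rearr} can be written as
\begin{equation}\label{ineq:K}
tK_{(Mf)'}(t)\leq\int_0^tK_{f'}(u)\,du.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Approximate $f$ as in Section~\ref{sec:final}. The left-hand side of~\eqref{ineq:K} is weakly lower semicontinuous in $(Mf)'\in L^p$, and the right-hand side is continuous in $f'\in L^p$. So we may assume that $f$ is as in Section~\ref{sec:prelim}.

Fix $\tau>0$, and apply Lemma~\ref{lem:parts} to the functions $\Psi_n$ with $\Psi_n(0)=0$ and $\Psi_n'(v)=\min\{1,n(v-\tau)_+\}$. We discard the nonnegative term containing $s$ and let $n\to\infty$. Fatou's lemma on the left and dominated convergence on the right give
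\begin{equation*}
\int_{E\cap\{y>\tau\}}(y+\tau)\leq\int_{E\cap\{y>\tau\}}h.
\end{equation*}
Adding the reflected estimate and writing $Y=|F'|$, we get
\begin{equation}\label{ineq:level}
\int_{\{Y>\tau\}}(Y+\tau)\leq\int_{\{Y>\tau\}}|f'|.
\end{equation}
By passing to the limit, this also holds for $\tau=0$, and, if $\tau>0$, with the sets $\{Y\geq\tau\}$.

We claim that
\begin{equation}\label{ineq:diff}
K_Y(u)+uY^*(u)\leq K_{f'}(u),\quad u>0.
\end{equation}
Put $\tau=Y^*(u)$ and $u_0=|\{Y>\tau\}|\leq u$. If $\tau=0$, then~\eqref{ineq:level} gives $K_Y(u)=K_Y(u_0)\leq K_{f'}(u_0)\leq K_{f'}(u)$. If $\tau>0$, then $u\leq u_1:=|\{Y\geq\tau\}|<\infty$. By~\eqref{ineq:level} and its variant,
\begin{equation*}
K_Y(v)+\tau v\leq K_{f'}(v)\quad\text{for } v\in\{u_0,u_1\}.
\end{equation*}
On $[u_0,u_1]$ the left-hand side is affine and the right-hand side is concave. Hence the inequality holds at $v=u$, and the claim is proved.

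The left-hand side of~\eqref{ineq:diff} is almost everywhere the derivative of $uK_Y(u)$. Integration over $(0,t)$ thus yields~\eqref{ineq:K}.

For the case of equality, let $0$ be the left endpoint of $J$, and let $f$ be nonnegative, nonincreasing, and convex. Then $h=-f'$ equals $(f')^*$ almost everywhere. By~\eqref{eq:hardy}, the function $-(Mf)'(x)=H_2h(x)=\int_0^1vh(vx)\,dv$ is nonnegative and nonincreasing, so it is its own rearrangement. Finally, $\int_0^tH_2h=\int_0^t(1-u/t)h(u)\,du$.
\end{proof}

\subsection{The fractional maximal operator}

Here $J=\RR$, $0<\beta<1$, and $\sigma=1/q$. The role of the exact derivative $(ry^p)'$ is now played by $(\lambda^q)'$.

\begin{proof}[Proof of inequality~\eqref{ineq:frac}]
First let $f$ be as in Section~\ref{sec:prelim}. Differentiating $\lambda=\sigma Fr^{-\beta}$, we find that, almost everywhere in $E$,
\begin{equation*}
-\lambda'=\frac{\sigma(\lambda-f)+\beta\lambda(1+s)}r\geq\frac{\lambda-f}r,
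\end{equation*}
because $f\geq0$, $s\geq0$, and $\sigma+\beta=1$. Hence
\begin{equation*}
y^q=\frac{(\lambda-f)^q}r\leq\lambda^{q-1}|\lambda'|.
\end{equation*}
Let $N(t)$ be the number of points $x\in E$ with $\lambda(x)=t$. Applying~\eqref{ineq:change} with $\varphi=\lambda$ on each component of $E$, we obtain
\begin{equation}\label{ineq:N}
\int_\RR(F')_-^q=\int_Ey^q\leq\int_0^\infty t^{q-1}N(t)\,dt.
\end{equation}

Let $n(\tau)$ be the number of components of the open set $\{f>\tau\}$. If $x\in E$ and $\lambda(x)=t$, then the mean of $f$ over $I_x$ is $qt$, while $f(x)<t<qt$. So $f$ exceeds $qt$ somewhere in $I_x$, and $I_x$ contains the right endpoint of a component of $\{f>qt\}$. By Lemma~\ref{lem:nested}, the intervals $I_x$ with $\lambda(x)=t$ are pairwise disjoint. Therefore $N(t)\leq n(qt)$.

Put $S=\max f$ and $v=\frac12\Var f$. We have $n\geq1$ on $(0,S)$ and $n=0$ on $[S,\infty)$. By the coarea formula, $\int_0^Sn=v$. Hence
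\begin{equation*}
\int_0^\infty\tau^{q-1}n(\tau)\,d\tau
=\frac{S^q}q+\int_0^S\tau^{q-1}\big(n(\tau)-1\big)\,d\tau
\leq\frac{S^q}q+S^{q-1}(v-S)\leq\frac{v^q}q,
\end{equation*}
the last step being the tangent line inequality for $\tau\mapsto\tau^q/q$. Together with~\eqref{ineq:N}, this gives $\int(F')_-^q\leq q^{-q-1}v^q$. By reflection the same bound holds for $(F')_+$, and~\eqref{ineq:frac} follows.

Next let $f\geq0$ have bounded variation and compact support. Its mollifications $f_n$ satisfy $\Var f_n\leq\Var f$. By H\"older's inequality,
\begin{equation*}
|M_\beta f_n-M_\beta f|\leq\|f_n-f\|_{1/\beta}\to0,
\end{equation*}
so Lemma~\ref{lem:limit} applies.

Finally, let $f$ be as in the theorem. Its limits at $\pm\infty$ vanish, since otherwise $M_\beta f\equiv\infty$. The functions $f_n=(|f|-1/n)_+$ thus have compact support and satisfy $\Var f_n\leq\Var f$. Moreover, $M_\beta f_n$ increases pointwise to $M_\beta f$. We conclude by using Lemma~\ref{lem:limit} once more.
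\end{proof}

\begin{proof}[Sharpness of~\eqref{ineq:frac}]
Both sides of the inequality are invariant under affine changes of variable, so it is enough to consider $f=1_{[0,1]}$. Then $M_\beta f=1$ on $[0,1]$ and $M_\beta f(x)=x^{-1/q}$ for $x>1$, and $M_\beta f$ is symmetric about $1/2$. Thus
\begin{equation*}
\|(M_\beta f)'\|_q^q=2q^{-q}\int_1^\infty x^{-q-1}\,dx=2q^{-q-1}.
\end{equation*}
Since $\Var f=2$, equality holds in~\eqref{ineq:frac}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP}
J.~M. Aldaz, L.~Colzani, and J.~P\'erez L\'azaro, \emph{Optimal bounds on the modulus of continuity of the uncentered Hardy-Littlewood maximal function}, J. Geom. Anal. \textbf{22} (2012), 132--167.

\bibitem{AP}
J.~M. Aldaz and J.~P\'erez L\'azaro, \emph{Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2443--2461.

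\bibitem{BS}
C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{Bu}
D.~L. Burkholder, \emph{Explorations in martingale theory and its applications}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989, Lecture Notes in Math., vol.~1464, Springer, Berlin, 1991, pp.~1--66.

\bibitem{CM}
E.~Carneiro and J.~Madrid, \emph{Derivative bounds for fractional maximal functions}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4063--4092.

\bibitem{CS}
E.~Carneiro and B.~F. Svaiter, \emph{On the variation of maximal operators of convolution type}, J. Funct. Anal. \textbf{265} (2013), 837--865.

\bibitem{GM}
L.~Grafakos and S.~Montgomery-Smith, \emph{Best constants for uncentred maximal functions}, Bull. London Math. Soc. \textbf{29} (1997), 60--64.

\bibitem{HO}
P.~Haj{\l}asz and J.~Onninen, \emph{On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 167--176.

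\bibitem{Ki}
J.~Kinnunen, \emph{The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{Ku}
O.~Kurka, \emph{On the variation of the Hardy-Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 109--133.

\bibitem{Lu}
H.~Luiro, \emph{Continuity of the maximal operator in Sobolev spaces}, Proc. Amer. Math. Soc. \textbf{135} (2007), 243--251.

\bibitem{S1}
M.~Strzelecki, \emph{The $L^p$-norms of the Beurling-Ahlfors transform on radial functions}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 73--93.

\bibitem{S2}
M.~Strzelecki, \emph{Hardy's operator minus identity and power weights}, J. Funct. Anal. \textbf{279} (2020), 108532.

\bibitem{Ta}
H.~Tanaka, \emph{A remark on the derivative of the one-dimensional Hardy-Littlewood maximal function}, Bull. Austral. Math. Soc. \textbf{65} (2002), 253--258.

\end{thebibliography}

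\end{document}
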